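\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[defn]{Remark}
\theoremstyle{plain}
\newtheorem{thm}[defn]{Theorem}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{cor}[defn]{Corollary}
\numberwithin{equation}{section}

\newcommand{\writhe}{\mathrm{wr}}
\newcommand{\inv}{\mathrm{inv}}
\newcommand{\Dj}{\mathbf{D}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\qq}{\mathbf{q}}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{A sharp gap between Jones diameter and crossing number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kalfagianni and Lee proved that the Jones diameter of a knot attains its upper bound, twice the crossing number, only for adequate knots. We prove that every other knot misses this bound by at least $2$, and that every rational number $\geq 2$ occurs as the difference. More generally, we bound the Jones slopes of a knot in terms of the arrangement of loops in the state graphs of any of its diagrams.

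As applications, we compute the crossing numbers of infinitely many non-adequate satellites of each non-trivial adequate knot, and we prove further cases of the additivity of the crossing number under connected sum.
\end{abstract}

\maketitle

\section{Introduction}

Let $d_+[J_K(n)]$ and $d_-[J_K(n)]$ be the highest and lowest powers of $t$ in the $n$-th colored Jones polynomial of a knot $K$. The sequence $4(d_+[J_K(n)]-d_-[J_K(n)])/n^2$ has finitely many cluster points, and the largest of them is the \emph{Jones diameter} $jd_K$. Section 2 contains the full definitions.

Write $c(K)$ for the crossing number of $K$. Kalfagianni and Lee \cite{KL} showed that equality holds in the bound $jd_K\leq 2c(K)$ exactly when $K$ is adequate. We determine all possible values of the difference.

\begin{thm}\label{main}
If $K$ is a non-adequate knot, then
$$jd_K\leq 2c(K)-2.$$
Moreover, the values of $2c(K)-jd_K$ on non-adequate knots are exactly the rational numbers greater than or equal to $2$.
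\end{thm}

The bound $jd_K\leq 2c(K)$, with equality for adequate knots, comes from the work of Kauffman, Murasugi and Thistlethwaite; see \cite{Lickorish}. For a non-adequate diagram, the degree of $J_K(n)$ was shown to fall short of the diagrammatic bound in \cite{KL14}, by an amount linear in $n$ in \cite{Lee1,Lee2}, and by an amount quadratic in $n$ in \cite{KL}. The quadratic coefficient obtained in \cite{KL} is inversely proportional to a number of closed walks in a state graph, so it gives no uniform gap. We know of no earlier constant that is independent of the diagram. The values greater than $2$ in Theorem \ref{main} are realized by pretzel knots whose Jones slopes were found by Garoufalidis, Lee and van der Veen \cite{GLV}.

The inequality in Theorem \ref{main} is the first case of a more general one. A loop in the all-$A$ state of a diagram $D$ divides its state circle into two arcs, which we call \emph{ears}. Let $\ep_A(D)$ be the largest number of ears with pairwise disjoint interiors, and define $\ep_B(D)$ in the same way from the all-$B$ state.

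\begin{thm}\label{ears}
For every diagram $D$ of a knot $K$,
$$jd_K\leq 2c(D)-\ep_A(D)-\ep_B(D).$$
\end{thm}

The standard diagram of the $(3,q)$ torus knot gives equality, with $\ep_B=q$. Theorem \ref{ears} restricts the minimal diagrams of any knot whose diameter is close to maximal.

\begin{cor}\label{semi}
In the all-$A$ and all-$B$ states of a minimal diagram of $K$, at most $c(K)-jd_K/2$ state circles in total carry a loop. In particular, if $jd_K>2c(K)-4$, then every minimal diagram of $K$ is $A$-adequate or $B$-adequate. The constant $4$ cannot be increased.
\end{cor}

The theorem of Kalfagianni and Lee has been applied to the crossing numbers of Whitehead doubles \cite{KL}, cables \cite{KM} and Mazur doubles \cite{BMT}. It certifies that a diagram $D$ of a non-adequate knot is minimal when $2c(D)-jd_K\leq 2$. Theorem \ref{main} extends this to the range $2c(D)-jd_K<4$.

To state an application, let $\qq=(q_1,\dots,q_m)$ be a list of $m\geq 2$ odd integers $q_i\geq 3$. Let $T_\qq$ be the pretzel tangle made of $m$ vertical columns of $q_1,\dots,q_m$ half twists, all of the same handedness. Given a knot diagram $D$, insert $T_\qq$ into the blackboard $2$-parallel of $D$, with its columns parallel to the two strands. The result $S_\qq(D)$ is a diagram of a satellite knot, with winding number $2$ if $m$ is odd and $0$ if $m$ is even.

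\begin{thm}\label{satellite}
Let $D$ be an adequate diagram of a non-trivial knot $K$, and suppose that $\sum_i (q_i-1)^{-1}>1$. Then the knot with diagram $S_\qq(D)$ is non-adequate and has crossing number
$$4c(K)+q_1+\dots+q_m.$$
\end{thm}

There is no hypothesis on the writhe of $D$. For example, $\qq=(3,3,3)$ gives crossing number $4c(K)+9$, where the criterion of \cite{KL} would leave two possibilities.

Our second application concerns the conjecture that the crossing number is additive under connected sum. Let $K^*$ denote the mirror image of $K$.

\begin{thm}\label{sum}
Suppose that $2<2c(K_1)-jd_{K_1}<4$, and let $K_2$ be an adequate knot, possibly trivial. Then
$$c(K_1\#K_2)=c(K_1)+c(K_2)\quad\text{and}\quad c(K_1\#K_1^*\#K_2)=2c(K_1)+c(K_2).$$
\end{thm}

The hypothesis holds for the satellites of Theorem \ref{satellite}. It also holds for the pretzel knots $P(-r,q_1,\dots,q_m)$ with $r\geq3$ odd, $m$ even and $\sum_i(q_i-1)^{-1}>1$.

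The paper is organized as follows. In Section 2 we state a bound for each of the two extreme degrees, Theorem \ref{t.degree}, and deduce the inequalities above from it. Section 3 collects the skein theory we need, and Section 4 proves Theorem \ref{t.degree}. Section 5 contains the applications and the examples that show sharpness.

Two ingredients of the proof are borrowed. As in \cite{Lee3,KL}, we fuse a crossing that gives a loop in the direction transverse to the loop. We also use the matrix of the Jones--Wenzl projector found by Frenkel and Khovanov \cite{FK}. Coefficients of the projector were used in \cite{GLV,LV} to compute degrees for pretzel knots. The new steps are an estimate for an arbitrary state circle, Proposition \ref{p.one}, and a way of adding these estimates over several circles, Proposition \ref{p.many}.

\section{Degree bounds and the Jones diameter}

\subsection{Ears and diagrammatic degree bounds}
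Let $D\subset S^2$ be a knot diagram with $c(D)$ crossings, of which $c_+(D)$ are positive and $c_-(D)$ are negative. Put $\writhe(D)=c_+(D)-c_-(D)$.

A \emph{Kauffman state} $\sigma$ selects the $A$- or the $B$-resolution at each crossing. The resolved diagram is a union of disjoint \emph{state circles}. We record each crossing by a short \emph{segment} joining the two arcs of its resolution, and write $G_\sigma\subset S^2$ for the union of the circles and the segments. A segment is a \emph{loop} if both of its ends lie on the same circle.

The diagram is \emph{$A$-adequate} if its all-$A$ state has no loops, \emph{$B$-adequate} if its all-$B$ state has no loops, and \emph{adequate} if both hold. A knot is adequate if it has an adequate diagram.

\begin{defn}
The two ends of a loop divide its state circle into two arcs, called the \emph{ears} of the loop. We denote by $\ep_A(D)$ the largest number of ears of the all-$A$ state with pairwise disjoint interiors. The number $\ep_B(D)$ is defined likewise for the all-$B$ state.
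\end{defn}

The two ears of one loop have disjoint interiors. So each circle that carries a loop contributes at least $2$ to $\ep_A(D)$ or $\ep_B(D)$.

The following fact is standard; see \cite[Chapter 5]{Lickorish} and \cite[Lemma 3.6]{KT}.

\begin{lem}\label{known}
If $D$ is $B$-adequate, then $4d_+[J_K(n)]=2c_+(D)n^2+O(n)$. If $D$ is $A$-adequate, then $4d_-[J_K(n)]=-2c_-(D)n^2+O(n)$.
\end{lem}

Our main technical result applies to all diagrams.

\begin{thm}\label{t.degree}
For every diagram $D$ of a knot $K$ we have
\begin{enumerate}[(a)]
\item $4d_+[J_K(n)]\leq (2c_+(D)-\ep_B(D))\,n^2+O(n)$,
\item $4d_-[J_K(n)]\geq -(2c_-(D)-\ep_A(D))\,n^2+O(n)$.
\end{enumerate}
\end{thm}

It is proved in Section 4.

\subsection{Knots with large diameter}
By a theorem of Garoufalidis \cite{Gar1,Gar2}, there are periodic functions $js_K,js_K^*:\mathbb N\to\mathbb Q$ such that
$$4d_+[J_K(n)]=js_K(n)n^2+O(n),\qquad 4d_-[J_K(n)]=js^*_K(n)n^2+O(n).$$
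Their values are the \emph{Jones slopes} of $K$, and $jd_K=\max_n\,(js_K(n)-js_K^*(n))$. In particular $jd_K$ is rational. For a diagram $D$ of $K$ we set
$$\delta_A(D)=2c_-(D)+\min_n js_K^*(n),\qquad \delta_B(D)=2c_+(D)-\max_n js_K(n).$$
Taking the mirror image exchanges these two numbers.

\begin{thm}\label{t.slopes}
Let $D$ be a diagram of a knot $K$.
\begin{enumerate}[(a)]
\item We have $\delta_A(D)\geq\ep_A(D)$. If $D$ is $A$-adequate then $\delta_A(D)=0$, and otherwise $\delta_A(D)\geq 2$. The same holds with $B$ in place of $A$.
\item We have $2c(D)-jd_K\geq\delta_A(D)+\delta_B(D)$, with equality if $js_K$ or $js_K^*$ is constant. In particular, equality holds if $D$ is $A$-adequate or $B$-adequate.
\end{enumerate}
\end{thm}

\begin{proof}
Part (a) follows from Theorem \ref{t.degree} and Lemma \ref{known}, since $\ep_A(D)\geq 2$ when $D$ is not $A$-adequate. For (b), note that $jd_K\leq\max js_K-\min js_K^*$, with equality if one of the two functions is constant.
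\end{proof}

Theorem \ref{ears} is immediate from Theorem \ref{t.slopes}. Applying it to a minimal diagram gives the inequality in Theorem \ref{main} and the first two assertions of Corollary \ref{semi}. The sharpness statements are proved in Section \ref{ss.sharp}.

\section{Skein theory preliminaries and tools}

\subsection{Brackets and the colored Jones polynomial}
We follow \cite[Chapters 13 and 14]{Lickorish} and work over $\mathbb Q(A)$. A crossing equals $A$ times its $A$-resolution plus $A^{-1}$ times its $B$-resolution, a trivial circle equals $-A^2-A^{-2}$, and the empty diagram has bracket $1$.

The \emph{degree} of a rational function is the degree of its numerator minus that of its denominator, and $\deg 0=-\infty$. Its \emph{leading coefficient} is the quotient of their leading coefficients. The degree of a sum is at most the largest degree of a summand.

The skein space of a disk with $2m$ boundary points has a basis of \emph{crossingless matchings}, that is, systems of $m$ disjoint arcs. The Jones--Wenzl projector $f_m$ is the identity on $m$ strands plus a combination of the other matchings, and it is killed by a cap or a cup on two adjacent strands. It is idempotent, and its closure has bracket
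$$\Delta_m=(-1)^m\frac{A^{2m+2}-A^{-2m-2}}{A^2-A^{-2}},\qquad \deg\Delta_m=2m.$$

Let $\Dj^n$ be the blackboard $n$-cable of $D$ with $f_n$ inserted. Then
$$J_K(n+1)=\big((-1)^nA^{n^2+2n}\big)^{-\writhe(D)}\langle\Dj^n\rangle\big|_{A=t^{-1/4}}.$$
Since $c(D)-\writhe(D)=2c_-(D)$, it follows that
\begin{equation}\label{e.delta}
\delta_A(D)=c(D)-\limsup_{n\to\infty}\,n^{-2}\deg\langle\Dj^n\rangle .
\end{equation}
If $D$ is $A$-adequate and its all-$A$ state has $v_A$ circles, the precise form of Lemma \ref{known} is
\begin{equation}\label{e.adequate}
\deg\langle\Dj^n\rangle=c(D)n^2+2v_An .
\end{equation}

\subsection{Fusion and ring graphs}
In a colored trivalent graph, an edge of color $m$ stands for $m$ parallel strands passing through $f_m$. We only need vertices with colors $(n,n,2u)$, where $0\leq u\leq n$. At such a vertex, $n-u$ strands run between the two edges of color $n$, and $u$ strands run from each of them to the third edge.

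Let $\theta_u$ be the bracket of the theta graph with colors $(n,n,2u)$. By \cite[Lemma 14.5]{Lickorish} it has degree $2n+2u$ and leading coefficient $(-1)^{n+u}$.

In a square, let $I_u$ be the graph consisting of an arc joining the two top corners, an arc joining the two bottom corners, and a vertical edge between these arcs. The arcs have color $n$ and the vertical edge has color $2u$. Put
$$P_u=\frac{\Delta_{2u}}{\theta_u}I_u,\qquad \tau_u=(-1)^{n-u}A^{n^2+2n-2u^2-2u}.$$
We use the following form of the fusion and untwisting formulas \cite{MV,Lickorish}.
\begin{itemize}
\item The $P_u$ are orthogonal idempotents with sum $f_n\otimes f_n$. They form a basis for the skein elements of the square that have $f_n$ at each corner.
\item The closure of $P_u$ in an annulus is the core with color $2u$.
\item The $n$-cable of a crossing, with $f_n$ at each corner, equals $\sum_u\tau_uP_u$ if its $A$-resolution is horizontal. It equals $\sum_u\tau_u^{-1}P_u$ if its $B$-resolution is horizontal.
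\end{itemize}

\begin{defn}
A \emph{ring graph} $G\subset S^2$ is a finite union of disjoint circles, the \emph{rings}, and disjoint arcs, the \emph{rungs}, which meet the rings exactly in their endpoints. The endpoints of the rungs are called \emph{feet}. Given $n$ and an integer $0\leq u_x\leq n$ for each rung $x$, let $G(\uu)$ be the skein element obtained by giving each ring the color $n$ and the rung $x$ the color $2u_x$. For a foot $p$ of $x$ we write $u_p=u_x$.
\end{defn}

For every Kauffman state $\sigma$, the graph $G_\sigma$ is a ring graph with one rung for each crossing.

\begin{lem}\label{l.fusion}
Let $\sigma$ be the state that takes the $B$-resolution on a set $L$ of crossings and the $A$-resolution elsewhere. Then $\langle\Dj^n\rangle=\sum_\uu\gamma(\uu)\langle G_\sigma(\uu)\rangle$, where
$$\deg\gamma(\uu)\leq\sum_{x\notin L}(n^2-2u_x^2)+\sum_{x\in L}(2u_x^2-n^2).$$
\end{lem}

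\begin{proof}
Put a projector on each edge of $D$. View each crossing so that its resolution in $\sigma$ is horizontal, and expand it in the $I_u$. The coefficient $\tau_u\Delta_{2u}/\theta_u$ has degree $n^2-2u^2$, and $\tau_u^{-1}\Delta_{2u}/\theta_u$ has degree $2u^2-n^2-4(n-u)$.
\end{proof}

\subsection{A state sum for crossingless skein elements}
Let $V$ be the vector space over $\mathbb Q(A)$ with basis $v_+,v_-$. For a word $s=s_1\cdots s_m$ in the signs $+$ and $-$, write $v_s=v_{s_1}\otimes\dots\otimes v_{s_m}$. Define a cap $V^{\otimes2}\to\mathbb Q(A)$ and a cup in $V^{\otimes 2}$ by
\begin{equation}\label{e.cupcap}
\cap(v_{+-})=A^{-1},\quad \cap(v_{-+})=-A,\quad \cap(v_{++})=\cap(v_{--})=0,\qquad \cup=-A^{-1}v_{+-}+Av_{-+}.
\end{equation}
These satisfy both zigzag identities, and $\cap(\cup)=-A^2-A^{-2}$. Hence a crossingless skein element in a rectangle, read from bottom to top, defines a linear map between tensor powers of $V$. For a closed element this map is its bracket.

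Let $\inv(s)$ be the number of pairs $i<j$ with $s_i=-$ and $s_j=+$. The next formula is in \cite{FK}. We include a proof to fix the conventions.

\begin{lem}\label{l.projector}
The $(s,s')$ entry of $f_m$ is zero unless $s$ and $s'$ have the same number of minus signs. In that case it equals $N^{-1}A^{-2\inv(s)-2\inv(s')}$, where $N$ depends only on $m$ and on that number, and $\deg N=0$.
\end{lem}

\begin{proof}
By \eqref{e.cupcap}, every matching of $m$ bottom points and $m$ top points preserves the number of minus signs. Consider the block of $f_m$ in which this number is fixed. Since $f_m$ is killed by caps and cups, changing an adjacent pair $+-$ to $-+$ in either index multiplies the entry by $A^{-2}$. So the block is a multiple of the matrix $(A^{-2\inv(s)-2\inv(s')})$.

The vector $\sum_sA^{-2\inv(s)}v_s$ is killed by all caps, and is therefore fixed by $f_m$. Thus the multiple is $N^{-1}$, where $N=\sum_sA^{-4\inv(s)}$. Exactly one word in the block has $\inv(s)=0$, so $\deg N=0$.
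\end{proof}

We picture $+$ as an upward arrow and $-$ as a downward arrow. Let $Y$ be a crossingless diagram whose projectors are drawn as horizontal boxes. A \emph{flow} on $Y$ is an orientation of each curve in the complement of the boxes, such that the two words on the two sides of each box have equally many minus signs.

The \emph{weight} of a flow is the product of the coefficients \eqref{e.cupcap} over all local extrema and of the entries from Lemma \ref{l.projector} over all boxes. A matrix entry of $Y$ is the sum of the weights of the flows with the given boundary orientations. For each flow,
\begin{equation}\label{e.weight}
\deg(\text{weight})\leq\#\{\text{local extrema}\}-2\sum_s\inv(s),
\end{equation}
where $s$ runs over the two words of every box.

Reversing a word and changing all of its signs does not change $\inv$. We may therefore read the words of a box from the point of view of someone travelling through it in either direction. The strands are listed from the traveller's left to right, and $+$ marks a strand that points in the direction of travel.

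Finally, let $Y$ be a skein element with $m$ bottom and $m$ top points, and let $Y_+$ be its diagonal entry at $v_{+\cdots+}$. Every matching other than the identity kills both $f_m$ and $v_{+\cdots+}$. Hence
\begin{equation}\label{e.cut}
\langle\text{closure of }f_mY\rangle=\Delta_m\,Y_+ .
\end{equation}

\subsection{Two lemmas}
The first lemma shows that changing the orientations along a ring forces inversions.

\begin{lem}\label{l.foot}
Fix a flow, and travel along a ring past a foot of a rung of color $2u$. Let $s$ be the word on leaving the box before the foot, and $s'$ the word on entering the box after it. Let $y,y'$ be the numbers of minus signs in $s,s'$, and put $z=n-y$ and $z'=n-y'$.
\begin{enumerate}[(a)]
\item If the rung is on the right, then $y'^2-y^2\leq2\inv(s)+u^2$.
\item If the rung is on the left, then $z'^2-z^2\leq2\inv(s)+u^2$.
\end{enumerate}
\end{lem}

\begin{proof}
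In case (a) we have $s=\pi\rho$ and $s'=\pi\rho'$, where $\pi$ is the word on the $n-u$ strands that stay on the ring. Let $h,a,a'$ be the numbers of minus signs in $\pi,\rho,\rho'$. Each minus sign of $\pi$ precedes each plus sign of $\rho$, so $\inv(s)\geq h(u-a)$. Since $0\leq a,a'\leq u$,
$$y'^2-y^2=2h(a'-a)+a'^2-a^2\leq2h(u-a)+u^2\leq 2\inv(s)+u^2.$$

In case (b) we have $s=\rho\pi$ and $s'=\rho'\pi$. Now let $h,a,a'$ count plus signs. Again $\inv(s)\geq h(u-a)$, and the same computation applies to $z'^2-z^2$.
\end{proof}

The second lemma recovers bounds on coefficients from bounds on brackets.

\begin{lem}\label{l.dual}
Let $w=\sum_Mw_MM$ be a skein element in a disk in $S^2$, expanded in crossingless matchings. Suppose that $\deg\langle w\cup M'\rangle\leq b$ for every crossingless matching $M'$ in the complementary disk. Then $\deg w_M\leq b$ for all $M$.
\end{lem}

\begin{proof}
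Let there be $2m$ boundary points. Choose $M_0$ with $\deg w_{M_0}$ maximal, and let $M'$ be its reflection in the boundary circle. Then $M\cup M'$ has $m$ components if $M=M_0$, and fewer otherwise. Hence $\deg\langle w\cup M'\rangle=\deg w_{M_0}+2m$.
\end{proof}

\section{Sharp bounds on the quadratic growth of the degree}

By \eqref{e.delta} and the formula preceding it, part (b) of Theorem \ref{t.degree} is equivalent to the following statement. Part (a) then follows by taking mirror images.

\begin{thm}\label{t.bracket}
For every diagram $D$,
$$\deg\langle\Dj^n\rangle\leq\big(c(D)-\ep_A(D)\big)n^2+O(n).$$
\end{thm}

Here is the plan of the proof. We change the resolution at the loops of a maximal family of ears. Each ear then becomes a ring with one distinguished foot. We show that if the rung at this foot has color $2j$, then the ring lowers the degree by $j^2$, at the price of $u^2$ for each other foot of color $2u$. That price is covered by the terms $-2u_x^2$ in Lemma \ref{l.fusion}.

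\subsection{Degree bounds for ring graphs}
Fix a ring graph $G$. Suppose that some of its rings are \emph{marked}, and that each marked ring $C$ has a \emph{distinguished foot} $p_C$. Put
$$\beta(C)=-u_{p_C}^2+\sum_{p\in C,\ p\neq p_C}u_p^2$$
if $C$ is marked, where the sum is over feet, and put $\beta(C)=0$ otherwise. Throughout this subsection the constants in $O(n)$ depend only on the uncolored graph $G$ and its marking.

Take disjoint thin annuli $N_C$ around the rings. The rungs meet $N_C$ in short arcs, one at each foot on $C$, which we call \emph{legs}. Since the projectors are idempotent, we may place one on every leg and remove them from the rest of the rungs. Let $\Omega_C$ be the part of $G(\uu)$ that lies in $N_C$. Outside the annuli, $G(\uu)$ is now a system of disjoint arcs.

\begin{prop}\label{p.one}
Let $M$ and $M'$ be crossingless matchings in the two disks of $S^2\setminus N_C$. Then
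$$\deg\langle M\cup\Omega_C\cup M'\rangle\leq\beta(C)+O(n).$$
\end{prop}

\begin{proof}
If $C$ is marked, put $j=u_{p_C}$ and cut the diagram open at the projector $f_{2j}$ on the distinguished leg. Call the result $Y$, and position it so that the bottom strands lead directly to $p_C$. By \eqref{e.cut} the bracket equals $\Delta_{2j}Y_+$, and $\deg\Delta_{2j}\leq4n$. If $C$ is unmarked, let $Y$ be the closed diagram.

We first control the local extrema. Draw each of the two disks as a rectangle that all strands enter from below, so that each arc of $M$ and $M'$ has one extremum. The rest of $Y$ consists of boxes and of at most $2n$ parallel copies of each of finitely many curves. These curves can be chosen independently of $n$, $\uu$, $M$ and $M'$. So $Y$ has $O(n)$ extrema. By \eqref{e.weight} this settles the unmarked case.

Now let $C$ be marked, and fix a flow that contributes to $Y_+$. Travel around $C$ in the direction that puts the distinguished leg on the right. Starting at $p_C$, we pass edges and feet in the order
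$$E_0,\ p_1,\ E_1,\ \dots,\ p_m,\ E_m$$
and then return to $p_C$. Write $u_i=u_{p_i}$. Let $y_i$ be the number of minus signs on $E_i$, which is the same on both sides of its box, and let $z_i=n-y_i$. Let $s_i$ be the word on leaving the box of $E_{i-1}$. We need two conservation laws.

First, all $2j$ strands of the distinguished leg point toward $C$. The $j$ strands that continue along $E_0$ have sign $+$, and the $j$ strands that continue along $E_m$ have sign $-$. The other $n-j$ strands are shared by $E_0$ and $E_m$. Hence
\begin{equation}\label{e.jump}
y_m=y_0+j.
\end{equation}

Second, the net number of strands that leave $C$ through the leg at $p_i$ is $2(z_{i-1}-z_i)$, and the projector on the leg preserves this number. The legs on the left all end on the same disk, and that disk does not meet the distinguished leg. Each arc of its matching carries one strand in and one strand out. Hence
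\begin{equation}\label{e.left}
\sum_{p_i\text{ on the left}}(z_i-z_{i-1})=0.
\end{equation}

For every $i$ we have $y_i^2-y_{i-1}^2=z_i^2-z_{i-1}^2-2n(z_i-z_{i-1})$. We use this identity at the feet on the left, where the last terms add up to zero by \eqref{e.left}. Together with \eqref{e.jump} and Lemma \ref{l.foot}, this gives
\begin{align*}
j^2\leq y_m^2-y_0^2&=\sum_{p_i\text{ on the right}}(y_i^2-y_{i-1}^2)+\sum_{p_i\text{ on the left}}(z_i^2-z_{i-1}^2)\\
&\leq\sum_{i=1}^m\big(2\inv(s_i)+u_i^2\big).
\end{align*}
Thus $-2\sum_i\inv(s_i)\leq\beta(C)$. By \eqref{e.weight}, the weight of the flow has degree at most $\beta(C)+O(n)$. The same bound follows for $Y_+$.
\end{proof}

Formula \eqref{e.cut} allows only one cut. To use all the marked rings at once, we remove them one at a time.

\begin{prop}\label{p.many}
We have $\deg\langle G(\uu)\rangle\leq\sum_C\beta(C)+O(n)$.
\end{prop}

\begin{proof}
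Let $\mathcal C$ be a set of rings. Let $Z$ be any system of disjoint arcs in the complement of $\bigcup_{C\in\mathcal C}N_C$ that joins the endpoints of the $\Omega_C$, $C\in\mathcal C$, in pairs. We prove by induction on $|\mathcal C|$ that
$$\deg\Big\langle Z\cup\bigcup_{C\in\mathcal C}\Omega_C\Big\rangle\leq\sum_{C\in\mathcal C}\beta(C)+O(n),$$
uniformly in $Z$. The proposition is the case where $\mathcal C$ contains every ring. If $\mathcal C$ is empty, the bracket is $1$.

Otherwise, choose $C\in\mathcal C$ such that one of the disks of $S^2\setminus N_C$ contains no other ring of $\mathcal C$. The system $Z$ meets this disk in a crossingless matching $M$. Then $w=M\cup\Omega_C$ is a skein element in a larger disk. By Proposition \ref{p.one} and Lemma \ref{l.dual}, it is a combination of crossingless matchings with coefficients of degree at most $\beta(C)+O(n)$.

Substitute one of these matchings for $w$. We obtain a system of arcs for $\mathcal C\setminus\{C\}$, together with some closed curves. Each closed curve contains an arc of the matching, so there are $O(n)$ of them, and each contributes a factor of degree $2$. The induction hypothesis completes the proof.
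\end{proof}

\subsection{Proof of Theorem \ref{t.bracket}}
Choose $\ep_A(D)$ ears with pairwise disjoint interiors. Let $L$ be the set of crossings whose loops have a chosen ear. For $x\in L$, let $\mu_x\in\{1,2\}$ be the number of its ears that were chosen, so that $\sum_{x\in L}\mu_x=\ep_A(D)$. Let $\sigma$ take the $B$-resolution on $L$ and the $A$-resolution elsewhere.

Consider a chosen ear $\alpha$ of a crossing $x$. No loop from $L$ has an end in the interior of $\alpha$. Indeed, such an end would be an endpoint of another chosen ear, which would overlap $\alpha$.

The loop of $x$ lies on one side of its state circle. So changing the resolution at $x$ splits that circle in two, closing up each ear separately. Therefore $\alpha$ closes up to a ring $C_\alpha$ of $G_\sigma$. This ring contains exactly one foot of the rung $x$, and all of its other feet belong to crossings outside $L$. Different ears give different rings.

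Mark each $C_\alpha$, and distinguish its foot on the rung $x$. Since a rung has two feet, Proposition \ref{p.many} gives
$$\deg\langle G_\sigma(\uu)\rangle\leq2\sum_{x\notin L}u_x^2-\sum_{x\in L}\mu_xu_x^2+O(n).$$
We add the bound of Lemma \ref{l.fusion}, and use $\mu_x\leq2$ and $u_x\leq n$:
\begin{align*}
\deg\big(\gamma(\uu)\langle G_\sigma(\uu)\rangle\big)&\leq(c(D)-|L|)n^2+\sum_{x\in L}\big((2-\mu_x)u_x^2-n^2\big)+O(n)\\
&\leq(c(D)-|L|)n^2+\sum_{x\in L}(1-\mu_x)n^2+O(n)\\
&=(c(D)-\ep_A(D))n^2+O(n).
\end{align*}
The error term is uniform in $\uu$, so the same bound holds for $\langle\Dj^n\rangle$. \qed

\begin{remark}
The proof applies without change to link diagrams in which every component has color $n$.
\end{remark}

\section{Applications to crossing numbers}

The gap in Theorem \ref{t.slopes} gives a test for minimality that needs no separate proof of non-adequacy.

\begin{cor}\label{criterion}
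Let $D$ be a diagram of $K$ such that each of $\delta_A(D)$ and $\delta_B(D)$ is either zero or strictly between $2$ and $4$. Then $c(K)=c(D)$. If one of the two numbers is non-zero, then $K$ is non-adequate.
\end{cor}

\begin{proof}
Let $D'$ be any diagram of $K$. The difference $\delta_A(D')-\delta_A(D)=2(c_-(D')-c_-(D))$ is an even integer. Since $\delta_A(D')\in\{0\}\cup[2,\infty)$, this difference cannot be negative. So $c_-(D')\geq c_-(D)$, and in the same way $c_+(D')\geq c_+(D)$.

If $\delta_A(D)\neq0$, then $\delta_A(D')\neq 0$, so $D'$ is not $A$-adequate. The same holds for $B$.
\end{proof}

\subsection{Pretzel tangles}
To apply the test we need exact degrees. Fix $\qq$ as in the Introduction, and choose the handedness of $T_\qq$ so that every $A$-resolution is horizontal. Put
$$Q=\sum_{i=1}^mq_i,\qquad R=1+\Big(\sum_{i=1}^m\frac1{q_i-1}\Big)^{-1}.$$
The $n$-cable of $T_\qq$, with $f_n$ at each corner, can be written as $\sum_{k=0}^n\lambda_{n,k}P_k$. We compute the degrees of the $\lambda_{n,k}$. The computation parallels the one for pretzel knots in \cite{GLV}, but we need it for each $k$ separately.

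Let $\Gamma(k,\uu)$ be the colored ring graph with two rings that are joined by rungs of colors $2k,2u_1,\dots,2u_m$, in this cyclic order. Write $U=\sum_iu_i$.

\begin{lem}\label{l.prism}
We have $\langle\Gamma(k,\uu)\rangle=0$ if $U<k$, and in general
$$\deg\langle\Gamma(k,\uu)\rangle\leq4n+2(U-k)-2k^2+2\sum_iu_i^2 .$$
If $U=k$, then equality holds and the leading coefficient is positive.
\end{lem}

\begin{proof}
Cut the rung of color $2k$. We obtain an element $Y=\Phi^\dagger F\Phi$, where $F$ is the tensor product of the $f_{2u_i}$, the element $\Phi$ is one of the rings, and $\Phi^\dagger$ is the reflection of $\Phi$ in a horizontal line. By \eqref{e.cut}, $\langle\Gamma(k,\uu)\rangle=\Delta_{2k}Y_+$.

We draw $\Phi$ as follows.
\begin{itemize}
\item Insert $n-k$ nested cups in the middle of the $2k$ bottom strands. This makes two bundles of $n$ strands.
\item The right bundle rises through $m+1$ boxes $f_n$. Between the $i$-th box and the next, its $u_i$ rightmost strands leave, and $u_i$ nested cups are inserted to their left. The left ends of these cups join the bundle. Their right ends, with the strands that left, form the $i$-th rung.
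\item After the last box, $n$ nested caps join the two bundles.
\end{itemize}
There are $2n-k+U$ extrema. By \eqref{e.cupcap} and Lemma \ref{l.projector}, the matrix of $\Phi^\dagger$ is $(-1)^{2n-k+U}$ times the transpose of that of $\Phi$.

Consider a flow on $\Phi$ whose bottom strands all point up. Let $y_0,\dots,y_m$ count the minus signs in the successive boxes. As in \eqref{e.jump}, $y_m=y_0+k$. Since $y_i-y_{i-1}\leq u_i$, there is no such flow if $U<k$.

By \eqref{e.cupcap}, the bottom cups contribute $n-k-2y_0$ to the degree of the weight, the top caps contribute $n-2y_m$, and the other cups contribute at most $U$. By Lemma \ref{l.foot}(a), the boxes contribute at most $\sum_iu_i^2-k^2$. So the degree of the weight is at most
\begin{equation}\label{e.phi}
2n-3k+U-k^2+\sum_iu_i^2-4y_0 .
\end{equation}
The entries of $F$ have degree at most $0$, and $\deg\Delta_{2k}=4k$. This gives the inequality.

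Suppose that $U=k$. Then $y_i-y_{i-1}=u_i$ for every $i$. This forces the words before and after the $i$-th foot to be $\pi_i{+}\cdots{+}$ and $\pi_i{-}\cdots{-}$, where $\pi_i$ has $y_{i-1}$ minus signs. All the rung strands then point up, so $\Phi(v_{+\cdots+})=\phi\,v_{+\cdots+}$ for a scalar $\phi$, and $Y_+=\phi^2$.

A flow with $y_0=0$ is determined by the words $\pi_i$. Its first word is ${+}\cdots{+}$, and its last word is ${+}\cdots{+}{-}\cdots{-}$. So its boxes contribute exactly
$$-2\sum_iy_{i-1}u_i-4\sum_i\inv(\pi_i)=\sum_iu_i^2-k^2-4\sum_i\inv(\pi_i),$$
and the cups at the feet contribute exactly $U$. Hence a single flow attains the value of \eqref{e.phi} at $y_0=0$, and all other flows have lower degree. Therefore $\deg\phi=2n-2k-k^2+\sum_iu_i^2$, and $\Delta_{2k}\phi^2$ has the stated degree and a positive leading coefficient.
\end{proof}

\begin{prop}\label{p.tangle}
Let $X_{n,k}$, for $0\leq k\leq n$, be rational functions with $\deg X_{n,k}=ak^2+bk+\xi(n)$, where $a$ and $b$ are constants and $a>2R$. Then
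$$\deg\sum_{k=0}^n\lambda_{n,k}X_{n,k}=(Q-2R+a)n^2+\xi(n)+O(n).$$
\end{prop}

\begin{proof}
The $i$-th column of $T_\qq$ cables to $\sum_u\tau_u^{q_i}P_u$. Composing the cabled tangle with $I_k$ and taking the closure, we get
$$\lambda_{n,k}=\frac1{\theta_k}\sum_\uu\ \prod_{i=1}^m\frac{\tau_{u_i}^{q_i}\Delta_{2u_i}}{\theta_{u_i}}\ \langle\Gamma(k,\uu)\rangle .$$
By Lemma \ref{l.prism}, only terms with $U\geq k$ contribute. The degree of such a term is at most
$$Q(n^2+2n)-2(m-1)n-2k^2-4k-2\Psi(\uu),\qquad \Psi(\uu)=\sum_i\big((q_i-1)u_i^2+(q_i-2)u_i\big),$$
with equality when $U=k$.

The function $\Psi$ is strictly increasing in each variable, so the terms of top degree have $U=k$. Since the $q_i$ are odd, every factor of the product has a positive leading coefficient. Hence these terms do not cancel, and
$$\deg\lambda_{n,k}=Q(n^2+2n)-2(m-1)n-2k^2-4k-2\psi(k),$$
where $\psi(k)$ is the minimum of $\Psi$ over non-negative integer vectors with $U=k$.

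The minimum of $\Psi$ over real vectors with $U=k$ is a quadratic polynomial in $k$ with leading coefficient $R-1$. It is attained at $u_i=(R-1)k/(q_i-1)+O(1)$, which is positive for large $k$. Moving to a nearby integer point of the hyperplane $U=k$ changes the value by $O(1)$. So $\psi(k)=(R-1)k^2+b'k+O(1)$ for a constant $b'$.

It follows that $\deg(\lambda_{n,k}X_{n,k})$ is the sum of a function of $n$ and a function of $k$ of the form $(a-2R)k^2+b''k+O(1)$. For large $n$, the term $k=n$ therefore has strictly larger degree than every other term. Its degree is as claimed.
\end{proof}

\subsection{Satellites of adequate knots}

\begin{proof}[Proof of Theorem \ref{satellite}]
After taking mirror images if necessary, $T_\qq$ has the handedness fixed above. Put $S=S_\qq(D)$. Adequate diagrams are minimal, so $c(S)=4c(K)+Q$. The hypothesis on $\qq$ says that $1<R<2$.

The $2$-parallel of $D$ is $B$-adequate \cite[Chapter 5]{Lickorish}. In the all-$B$ state of $S$, the tangle $T_\qq$ restores the two parallel strands and places a row of $m-1$ new circles between them. Each of its segments joins a new circle to a different circle. So $S$ is $B$-adequate and $\delta_B(S)=0$.

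The closure of $P_k$ in an annulus is the core with color $2k$, so
$$\langle\mathbf S^n\rangle=\sum_{k=0}^n\lambda_{n,k}\langle\Dj^{2k}\rangle .$$
By \eqref{e.adequate}, $\deg\langle\Dj^{2k}\rangle=4c(K)k^2+4v_Ak$, and $4c(K)>2R$. Proposition \ref{p.tangle} gives $\deg\langle\mathbf S^n\rangle=(c(S)-2R)n^2+O(n)$. By \eqref{e.delta}, $\delta_A(S)=2R\in(2,4)$. Now apply Corollary \ref{criterion}.
\end{proof}

By Theorem \ref{t.slopes}(b), these satellites have $2c-jd=2R$, so they satisfy the hypothesis of Theorem \ref{sum}.

\subsection{Connected sums}

\begin{proof}[Proof of Theorem \ref{sum}]
Let $D_1$ be a minimal diagram of $K_1$. By Corollary \ref{semi}, after taking mirror images of both knots if necessary, $D_1$ is $B$-adequate. Then $\delta_B(D_1)=0$, and Theorem \ref{t.slopes}(b) shows that $\delta:=\delta_A(D_1)$ lies in $(2,4)$. Let $D_2$ be an adequate diagram of $K_2$.

The colored Jones polynomial, divided by its value on the unknot, is multiplicative under connected sum. So the functions $js$ and $js^*$ are additive. It follows that $\delta_A$ is additive for a connected sum of diagrams in which all but one summand is $A$-adequate, and likewise for $\delta_B$.

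Thus $(\delta_A,\delta_B)$ equals $(\delta,0)$ for $D_1\#D_2$, and it equals $(\delta,\delta)$ for $D_1\#D_1^*\#D_2$. Both diagrams are minimal by Corollary \ref{criterion}.
\end{proof}

\subsection{Sharpness}\label{ss.sharp}

\begin{proof}[End of the proof of Theorem \ref{main}]
We know that $2c(K)-jd_K$ is rational, that it vanishes for adequate knots, and that it is at least $2$ for all other knots. It remains to realize each value.

\smallskip
\noindent\textbf{Case 1: values greater than $2$.}
Write the value as $2+2b/a$ with $a,b$ positive integers. Take $m=2a$ and $q_1=\dots=q_m=2b+1$, so that $R=1+b/a$. Choose an odd integer $r>R$, and let $D$ be the standard diagram of the pretzel knot $P=P(-r,q_1,\dots,q_m)$. It is the closure of $T_\qq$ composed with a column of $r$ crossings of the opposite handedness.

This is a reduced Montesinos diagram, and such diagrams are minimal by a theorem of Lickorish and Thistlethwaite \cite{LT}. So $c(P)=Q+r$. In the all-$B$ state, the columns of $T_\qq$ give a cycle of $m\geq2$ circles, and the remaining column gives a chain of $r-1\geq2$ further circles. There are no loops, so $\delta_B(D)=0$.

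We have $\langle\Dj^n\rangle=\sum_k\lambda_{n,k}\tau_k^{-r}\Delta_{2k}$ and
$$\deg(\tau_k^{-r}\Delta_{2k})=2rk^2+(2r+4)k-r(n^2+2n).$$
Proposition \ref{p.tangle} gives $\deg\langle\Dj^n\rangle=(Q+r-2R)n^2+O(n)$, in agreement with \cite{GLV}. Hence $2c(P)-jd_P=\delta_A(D)=2R$, as required. The same computation applies to every $\qq$ with $m$ even.

\smallskip
\noindent\textbf{Case 2: the value $2$.}
We use some of the cables considered in \cite{KM}, for which a direct argument is available. Let $D$ be the closed negative $2$-braid with $p\geq3$ crossings, where $p$ is odd. Let $S$ be its $2$-parallel with one more negative crossing between the two parallel strands, and let $K$ be the knot with diagram $S$.

The diagram $S$ is a closed negative $4$-braid with $4p+1$ crossings, so it is $B$-adequate. We have $\langle\mathbf S^n\rangle=\sum_k\tau_k\langle\Dj^{2k}\rangle$, and by \eqref{e.adequate} the degrees of the terms increase strictly with $k$. So $\deg\langle\mathbf S^n\rangle=(4p-1)n^2+O(n)$. Hence $\delta_A(S)=2$ and $jd_K=8p$.

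It remains to see that $S$ is minimal. We use the genus and the braid index, as in \cite{Diao}. Seifert's algorithm applied to a closed negative braid gives a fiber surface \cite{Stallings}, so $2g(K)-1=4p-3$. The bridge number of a $2$-cable of a non-trivial knot is at least twice that of its companion \cite{Schubert}. So $K$ has bridge number, and hence braid index, at least $4$. By \cite{Yamada}, every diagram $D'$ of $K$ then has at least $4$ Seifert circles. Thus $c(D')-4\geq2g(K)-1$, that is, $c(D')\geq4p+1$. We conclude that $2c(K)-jd_K=2$.
\end{proof}

\begin{proof}[End of the proof of Corollary \ref{semi}]
Take $P$ as in Case 1 with $1<R<2$. Its Jones slope functions are constant. By Theorem \ref{sum} and its proof, $P\#P^*$ has a minimal diagram with $\delta_A=\delta_B=2R$, so it has $2c-jd=4R$. Since $2R$ is not an even integer, no diagram of this knot is $A$-adequate or $B$-adequate. Finally, $R$ can be taken arbitrarily close to $1$.
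\end{proof}

\begin{remark}
The coefficient of $\ep_A+\ep_B$ in Theorem \ref{ears} is optimal, even when there are many ears. Let $D$ be the closed positive $3$-braid $(b_1b_2)^q$, where $b_1,b_2$ are the standard generators and $q\geq4$ is prime to $3$. Its all-$B$ state is a single circle. Each crossing $b_1$ has an ear whose interior contains just two ends of segments, one from each neighboring crossing $b_2$. These $q$ ears are disjoint. The $(3,q)$ torus knot has Jones diameter $3q$ \cite{Gar2}, which equals $2c(D)-q$. So $\ep_B(D)=q$, and equality holds in Theorem \ref{ears}.

On the other hand, ears cannot be replaced by loops. The pretzel diagram in Case 1 has $r$ loops in its all-$A$ state, and $r$ can be arbitrarily large while $2c(P)-jd_P$ stays fixed.
\end{remark}

\end{document}
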